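\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mst}{\mathsf{mst}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\That}{\widehat{T}}

\title{Online Steiner Tree with Deletions: Two Path Exchanges Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Suppose the terminals of a metric Steiner tree instance leave one at a
  time. Can we keep the survivors cheaply connected without much
  rewiring? Gupta and Kumar (SODA 2014) showed that a constant number of
  edge changes per deletion, in the worst case, is enough for a constant
  competitive ratio. Their proof tracks a hierarchy of primal-dual
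  clusterings. We give a short proof that needs only textbook properties
  of minimum spanning trees.
  \begin{itemize}
  \item After each deletion, our algorithm does the following twice:
    among the paths whose inner vertices are deleted and have degree two,
    it replaces the one whose \emph{second-longest} edge is longest. It is
    $4$-competitive and changes at most $32$ edges per deletion.
  \item We also give a short, self-contained proof of their second result,
    a $4$-competitive algorithm with an amortized constant number of
    changes under both additions and deletions.
  \end{itemize}
\end{abstract}

\section{Introduction}

In the dynamic Steiner tree problem of Imase and Waxman~\cite{IW91}, a set
of terminals in a metric space changes over time, and we must keep it
connected by a tree. There are two competing goals: the tree should always
cost about as little as the optimal Steiner tree, and each request should
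change few of its edges. When terminals only arrive, Megow, Skutella,
Verschae and Wiese~\cite{MSVW12} achieved a constant competitive ratio with
an amortized constant number of changes. Gu, Gupta and Kumar~\cite{GGK13}
then made the bound hold for every single request.

What about departures? Here the obstacle is a cascade. A deleted vertex of
high degree can stay in the tree, and one of low degree can be taken out
with few changes. But taking it out lowers the degrees of its neighbors,
which may be deleted vertices too, and so on. An algorithm with a
worst-case budget must postpone some of this work, and must decide which
part to do now. Gupta and Kumar~\cite{GK14} showed that this can be done.
The point of this paper is that a one-line rule makes the decision.

\subsection{Our Results}

For a set $A$ of points, let $\mst(A)$ and $\opt(A)$ be the costs of a
minimum spanning tree and of an optimal Steiner tree on $A$. Recall that
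$\mst(A)\le 2\,\opt(A)$. A vertex is \emph{alive} until it is deleted, and
\emph{dead} afterwards. As in~\cite{GK14}, the tree may use dead vertices.
Adding or dropping an edge counts as one change. We prove the main theorem
of~\cite{GK14} in the following form.

\begin{theorem}[Deletions, non-amortized]\label{thm:main}
  There is a deterministic online algorithm that, under deletions,
  maintains a tree of cost at most $2\,\mst(A)\le 4\,\opt(A)$ containing
  the set $A$ of alive vertices, and makes at most $32$ changes upon each
  deletion.
\end{theorem}

For comparison, the algorithm of~\cite{GK14} maintains a forest with all
alive vertices in one component. Its analysis gives $144$ changes per
deletion and an unspecified constant ratio. That paper has a second,
independent result, which we also reprove.

\begin{theorem}[Fully dynamic, amortized]\label{thm:full}
  There is a deterministic online algorithm that, under additions and
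  deletions starting from the empty set, maintains a tree of cost at most
  $2\,\mst(A)\le 4\,\opt(A)$ containing the set $A$ of alive vertices, and
  makes at most $30t$ changes during the first $t$ requests, for every $t$.
\end{theorem}

\subsubsection{Our Techniques}

For Theorem~\ref{thm:main}, we keep an exact minimum spanning tree of the
alive vertices and some of the dead ones. Fix a scale $r$, and call an edge
long if its length exceeds $r$. We want our tree to have at most twice as
many long edges as the minimum spanning tree of $A$. A deletion lowers the
latter count by at most one, so it is enough to shed two long edges per
deletion.

Our only move is to remove a path running through dead vertices of degree
two, and to reconnect the tree by one edge. This sheds a long edge if the
path had two of them. If no such path has two, a degree count shows that we
are below the target anyway. Now, a path has two long edges exactly when
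its second-longest edge is long. So the path that maximizes this length is
a correct choice \emph{for all scales at once}. As a result, the algorithm
needs no levels, vertex thresholds or clusterings, and the analysis treats
each scale separately.

\subsection{Other Related Work}

The closest work is~\cite{GK14}, which contains the only earlier proof of
the non-amortized deletion result that we know. We take from it the plan of
comparing the number of edges above each scale with the number of alive
clusters, and of making progress at dead clusters of low degree. Serving
the largest scale first is the principle behind both~\cite{GGK13}
and~\cite{GK14}. Shortcutting dead vertices of degree two goes back
to~\cite{IW91}. Our move is a form of the \emph{key-path exchange} used in
local search for Steiner trees~\cite{VSA96,UW12}. What we add is the rule
for choosing the path, and its analysis.

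The proof of Theorem~\ref{thm:full} stays closer to earlier work. The
algorithm is that of~\cite{IW91}, with the higher degree threshold proposed
by {\L}\k{a}cki et al.~\cite{LOPSZ15}, and the auxiliary tree and potential
are from~\cite{GK14}. The proof in~\cite{GK14} imports a cost bound
from~\cite{IW91} and an inequality about greedy edges from~\cite{GGK13}. We
prove the versions we need in a few lines each. For recent work on recourse
for Steiner forest, see Long, Mahabadi, Sarkar and
Tarnawski~\cite{LMST26}.

\section{Notation and Definitions}\label{sec:notation}

Let $d$ be the metric, and let $\cost(T)=\sum_{e\in T}d(e)$ for a tree $T$.
Given a \emph{scale} $r>0$, an edge $e$ is \emph{long} if $d(e)>r$, and
$N_r(T)$ is the number of long edges of $T$. Removing them breaks $T$ into
$N_r(T)+1$ subtrees, which we call \emph{pieces}. A piece is \emph{alive}
if it has an alive vertex, and \emph{dead} otherwise. The \emph{degree} of
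a piece is the number of long edges of $T$ touching it, so these degrees
sum to $2N_r(T)$. A piece $Q$ has one edge fewer than it has vertices, and
hence
\begin{equation}\label{eq:degree}
  \deg(Q)=2+\sum_{v\in Q}\bigl(\deg_T(v)-2\bigr).
\end{equation}

For a nonempty set $S$, let $G_r(S)$ be the graph on $S$ that joins all
pairs at distance at most $r$, and let $\kappa_r(S)$ be its number of
components minus one. We break ties between edge lengths in a fixed order,
so that $S$ has a unique minimum spanning tree $M(S)$.

\begin{fact}\label{fct:mst}
  \emph{(a)} The pieces of $M(S)$ at scale $r$ have the same vertex sets
  as the components of $G_r(S)$. \emph{(b)} If $S'\subseteq S$, then every
  edge of $M(S)$ with both ends in $S'$ belongs to $M(S')$.
\end{fact}

Both parts follow from Kruskal's rule: an edge is in $M(S)$ exactly when no
path of earlier edges within $S$ joins its ends. Since an edge $e$ is long
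precisely for $r<d(e)$, and $N_r(M(S))=\kappa_r(S)$ by part~(a), we have
\begin{equation}\label{eq:integral}
  \cost(T)=\int_0^\infty N_r(T)\,dr
  \qquad\text{and}\qquad
  \mst(S)=\int_0^\infty \kappa_r(S)\,dr .
\end{equation}

\section{Deletions: The Non-Amortized Bound}\label{sec:deletions}

We start with a finite set $V$ of alive vertices. Our output will have no
edges once a single vertex is alive, so we ignore the last deletion and
assume that $A\neq\emptyset$.

\subsection{The Algorithm}

The algorithm keeps a set $S\supseteq A$, initially $V$, such that
\emph{every leaf of the tree $T=M(S)$ is alive}. A vertex of $T$ is a
\emph{key vertex} if it is alive or has degree at least three. All other
vertices are dead and have degree two. A \emph{key path} is a path in $T$
between two key vertices with no key vertex in its interior. The key paths
partition the edges of $T$. The \emph{output} is the tree $\That$ obtained
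from $T$ by replacing each key path with a single edge between its ends.

When a vertex $v$ is deleted, we update $S$, and with it $T=M(S)$, as
follows.
\begin{enumerate}
\item \textbf{Prune.} If $v$ is a leaf of $T$, remove from $S$ both $v$ and
  the inner vertices of the key path ending at $v$. In any case, remove
  $v$ from $A$.
\item \textbf{Exchange (do this twice).} Among the key paths with at least
  two edges, choose one whose second-longest edge is as long as possible,
  and remove its inner vertices from $S$. If there is no such path, do
  nothing.
\end{enumerate}

Fact~\ref{fct:mst}(b) tells us what happens to $T$. Pruning leaves a
subtree of $T$. An exchange removes the edges and inner vertices of the
chosen path, keeps the two remaining subtrees, and joins them by \emph{one}
new edge. In both cases, the only surviving vertices that lose an edge are
ends of the removed key path, and each loses just one. Such a vertex is
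alive or had degree at least three. So every leaf is again alive after the
pruning step and after each exchange.

\subsection{The Analysis}

\subsubsection{The Key Invariant}

Fix a scale $r$. We first show that if no key path offers progress at this
scale, then there is room for one more long edge.

\begin{lemma}\label{lem:count}
  Suppose that $A\subseteq S$, that all leaves of $T=M(S)$ are alive, and
  that $\kappa_r(A)\ge1$. If no key path has two long edges, then
  $N_r(T)\le 2\kappa_r(A)-1$.
\end{lemma}

\begin{proof}
  Let $N=N_r(T)$. We may assume that $N\ge1$, so every piece has degree at
  least one. By Fact~\ref{fct:mst}(a), each component of $G_r(A)$ lies
  within a single piece. So the number $a$ of alive pieces is at most
  $\kappa_r(A)+1$.

  Dead vertices have degree at least two. By~\eqref{eq:degree}, a dead
  piece therefore has degree at least two, with equality only if all its
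  vertices have degree two. In that case the piece lies in the interior of
  a key path, and this path contains both long edges touching the piece,
  contrary to our assumption. Hence dead pieces have degree at least
  three. Summing degrees gives $2N\ge a+3(N+1-a)$, that is,
  $N\le 2a-3\le 2\kappa_r(A)-1$.
\end{proof}

\begin{lemma}\label{lem:exchange}
  If an exchange step turns $T$ into $T'$, then
  $N_r(T')\le\max\{N_r(T)-1,\ 2\kappa_r(A)\}$.
\end{lemma}

\begin{proof}
  If $\kappa_r(A)=0$, then one piece of $T'$ contains all of $A$, and
  hence all the leaves. This piece is the whole tree, so $N_r(T')=0$.
  Otherwise there are two cases.
  \begin{itemize}
  \item Case I: some key path of $T$ has two long edges. Its
    second-longest edge is long, and hence so is that of the chosen path.
    We remove at least two long edges and add one edge, so
    $N_r(T')\le N_r(T)-1$.
  \item Case II: no key path of $T$ has two long edges. We add at most one
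    edge, so Lemma~\ref{lem:count} gives
    $N_r(T')\le N_r(T)+1\le 2\kappa_r(A)$. \qedhere
  \end{itemize}
\end{proof}

\begin{lemma}[Invariant]\label{lem:invariant}
  Initially, and after each deletion has been processed,
  $N_r(T)\le 2\kappa_r(A)$.
\end{lemma}

\begin{proof}
  Initially $N_r(T)=\kappa_r(A)$. Deleting a vertex from the graph
  $G_r(A)$ lowers its number of components by at most one, and pruning
  adds no edges to $T$. So by induction, after the pruning step we have
  $N_r(T)\le 2\kappa_r(A)+2$ for the new set $A$. Now apply
  Lemma~\ref{lem:exchange} twice.
\end{proof}

\subsubsection{Bounding the Cost and the Changes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The tree $\That$ contains $A$, since alive vertices are key vertices.
  The algorithm does not depend on $r$, so Lemma~\ref{lem:invariant} holds
  at every scale. By the triangle inequality and~\eqref{eq:integral},
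  \[
    \cost(\That)\le\cost(T)=\int_0^\infty N_r(T)\,dr
    \le 2\int_0^\infty\kappa_r(A)\,dr=2\,\mst(A).
  \]

  It remains to count the changes to $\That$, whose edges correspond to
  key paths. When a surviving vertex ceases to be a key vertex, two key
  paths merge. When a vertex becomes a key vertex, one key path splits in
  two. Either event causes three changes. The pruning step removes at most
  one key path and causes at most one merge (at the other end of that path
  if $v$ is a leaf, and at $v$ otherwise). This makes at most $4$ changes.
  An exchange removes a key path, with at most one merge at each of its
  ends, and then adds an edge, with at most one split at each of its ends.
  This makes at most $(1+6)+(1+6)=14$ changes. The total is at most
  $4+2\cdot14=32$.
\end{proof}

\section{The Fully Dynamic Case}\label{sec:full}

We turn to Theorem~\ref{thm:full}; this section does not use
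Section~\ref{sec:deletions}. A request now either deletes an alive vertex
or adds a new point to the metric. The algorithm keeps a tree $T$, which is
also its output, and which begins as the first vertex added. Each later
vertex $v$ is attached on arrival to the nearest vertex of $T$; let $g_v$
be the length of this edge. A deletion just marks its vertex as dead. After
each request, we apply the following moves for as long as possible.
\begin{itemize}
\item \textbf{Contract.} Take a dead vertex $u$ of degree one, two or
  three, and let $uv$ be its shortest tree edge. Replace every other tree
  edge $uw$ by $vw$. Then remove $u$ and the edge $uv$ from $T$. We say
  that $uv$ is \emph{retired}.
\item \textbf{Swap.} Replace a tree edge $e$ by an edge $f$ with
  $d(f)\le\frac34 d(e)$, provided that the result is a tree on the same
  vertices.
\end{itemize}

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:stable}
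  If no move applies, then $\cost(T)\le 2\,\mst(A)$.
\end{lemma}

\begin{proof}
  We may assume that $T$ has an edge. Then dead vertices have degree at
  least four, and in particular $A\ne\emptyset$. Fix a scale $r$ with
  $N=N_r(T)\ge1$. Two vertices at distance at most $3r/4$ lie in the same
  piece, or else we could swap out a long edge on the path between them.
  So there are $a\le\kappa_{3r/4}(A)+1$ alive pieces. Dead pieces have
  degree at least four by~\eqref{eq:degree}. Thus $2N\ge a+4(N+1-a)$,
  which gives $N\le\frac32a-2\le\frac32\kappa_{3r/4}(A)$. Integrating over
  $r$ yields $\cost(T)\le\frac32\cdot\frac43\,\mst(A)$.
\end{proof}

\subsection{Bounding the Changes}

Consider any moment of the execution, possibly between two moves, and
suppose that $m+1$ vertices have been added. Let $H$ consist of $T$
together with all retired edges. Then $H$ is a spanning tree on all $m+1$
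vertices. Indeed, an arrival adds a leaf to $H$, a swap exchanges two edges
of a cycle, and a contraction replaces edges $uw$ by $vw$ while keeping
$uv$. Define the potential $\Phi=\sum_{e\in H}\ln d(e)$. Below, sums over
$v$ range over the $m$ vertices other than the first.

\begin{lemma}\label{lem:separated}
  If $u$ arrived before $v$, then the path from $v$ to $u$ in $H$ has
  length at least $g_v$.
\end{lemma}

\begin{proof}
  Let $w$ be the first vertex on this path that arrived before $v$, and
  let $w'$ be its predecessor. Like every edge of $H$, the edge $w'w$ was
  once in $T$. By that time $w'$ had arrived, and hence so had $v$.
  Vertices never return to $T$, so $w$ was in $T$ when $v$ arrived.
  Therefore $d(v,w)\ge g_v$, and the triangle inequality finishes the
  proof.
\end{proof}

The next lemma is a variant of~\cite[Theorem~5.1]{GGK13}, with a weaker
constant.

\begin{lemma}\label{lem:potential}
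  $\sum_v\ln g_v\le\Phi+2m$.
\end{lemma}

\begin{proof}
  Fix a scale $r$, and mark the first vertex and every $v$ with $g_v>r$.
  By Lemma~\ref{lem:separated}, marked vertices are more than $r$ apart in
  $H$. If a piece of $H$ of total length $W$ has $k\ge2$ marked vertices,
  then a walk around the piece, using each edge twice, shows that
  $kr\le2W$. So every piece has at most $1+2W/r$ marked vertices. Summing
  over the $N_r(H)+1$ pieces,
  \[
    |\{v: g_v>r\}|\ \le\ N_r(H)+\frac2r\sum_{e\in H:\,d(e)\le r}d(e).
  \]
  Take $\delta>0$ smaller than every $g_v$ and every edge length in $H$.
  Dividing by $r$ and integrating over $r\ge\delta$ gives
  \[
    \sum_v\ln\frac{g_v}{\delta}
    \ \le\ \sum_{e\in H}\ln\frac{d(e)}{\delta}
      +\sum_{e\in H}2d(e)\int_{d(e)}^\infty\frac{dr}{r^2}
    \ =\ \sum_{e\in H}\ln\frac{d(e)}{\delta}+2m .
  \]
  Each sum has $m$ terms, so $\delta$ cancels.
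\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
  The arrival of $v$ adds $\ln g_v$ to $\Phi$, and a swap lowers $\Phi$ by
  at least $\ln\frac43$. A contraction replaces at most two edges $uw$ of
  $H$, each by an edge of length $d(v,w)\le d(u,v)+d(u,w)\le2d(u,w)$, and
  so raises $\Phi$ by at most $\ln4$. There have been at most $m$
  contractions, as each removes a vertex from $T$. If there have been $s$
  swaps, then
  \[
    \sum_v\ln g_v-2m\ \le\ \Phi\ \le\ \sum_v\ln g_v+m\ln4-s\ln\tfrac43 ,
  \]
  and hence $s\le m(2+\ln4)/\ln\frac43\le12m$. In particular the moves
  stop after each request, and then Lemma~\ref{lem:stable} bounds the
  cost. An arrival makes one change, a contraction at most five, and a
  swap two. So the first $t$ requests cause at most $m+5m+24m\le30t$
  changes.
\end{proof}

\subsection{A Word about the Model}

In~\cite{GK14}, the distances from a new point to the dead points are
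defined by routing through alive points. Our proof works for every metric,
so it covers that convention. It also covers the model
of~\cite{IW91,LOPSZ15}, in which a deleted point may be added again. If the
point is still in $T$ we mark it alive, and otherwise we treat it as a new
vertex. The tree $T$ never holds two copies of a point, so all edge lengths
stay positive and the proofs are unchanged.

\section{Discussion}

The proof of Theorem~\ref{thm:main} relies on $T$ being an exact minimum
spanning tree, which is affordable because the set $S$ only shrinks, and in
a way that we control. A single addition can change many edges of a minimum
spanning tree. So the argument does not settle whether
Theorem~\ref{thm:full} has a non-amortized counterpart, a question raised
in~\cite{GK14} and recorded as open in~\cite{LMST26}.

\end{document}
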